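\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BJ}{\mathbf{J}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BX}{\mathbf{X}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
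\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{0}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Mutual Information of Double-scattering MIMO Channels: A Short Proof by Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Song proved that the mutual information (MI) of a correlated double-scattering multiple-input multiple-output (MIMO) channel obeys a central limit theorem (CLT), and that its mean, variance, and characteristic function are within $\BO(\frac1N)$ of explicit approximations, where $N$ counts the receive antennas. We give a short proof of all these statements under the same assumptions. The MI is written as the log-determinant of a block matrix with four auxiliary parameters. When the fading matrices run as Brownian motions and the parameters move along a straight line, this log-determinant is a martingale up to a known drift and an error of order $\frac1N$. The rate of the quadratic variation is the trace of a $4\times4$ matrix that nearly solves the Riccati equation $\BK'=\BK^2$. The proof rests on two exact identities, It\^o's formula, and Gronwall's inequality.
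\end{abstract}

\section{Introduction}
The double-scattering model of Gesbert \textit{et al.}~\cite{gesbert} describes a multiple-input multiple-output (MIMO) link in which every path crosses a limited set of scatterers. Its channel matrix is a product of two correlated Gaussian matrices. The mean of the mutual information (MI) gives the throughput of such a link, and its fluctuations give the outage probability. Both have been studied for large arrays.

\textbf{The first-order analysis}: Hoydis \textit{et al.}~\cite{hoydis} found the deterministic equivalent of the MI per antenna. Zhang and Song~\cite[Theorem 1]{zs} showed that the same formula approximates the unnormalized ergodic mutual information (EMI) with error $\BO(\frac1N)$.

\textbf{The second-order analysis}: A central limit theorem (CLT) was obtained in~\cite{zheng} for uncorrelated channels and in~\cite{zys} for correlated ones, in both cases without a rate. The rate $\BO(\frac1N)$ for the variance and the characteristic function is due to~\cite[Theorem 2]{zs}. That proof develops the single-hop method of Hachem \textit{et al.}~\cite{hachem}, which combines Gaussian integration by parts with the Poincar\'e inequality. Zhuang \textit{et al.}~\cite{zhuang} used the same tools for two-hop channels with relay noise. We know of no other route to these rates for the product channel.

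\textbf{Motivation}: The formulas in~\cite{zs} are short, but their derivation is long. The expected resolvent is approximated through intermediate fixed-point systems, with two applications of Montel's theorem. Six families of resolvent functionals are then evaluated. The outcome is matched term by term against the derivative of the proposed variance, and integrated over the noise level. We look for an argument that produces the mean and the variance directly.

\textbf{Characteristics}: Our argument combines several known ideas. Replacing a matrix polynomial by a larger affine matrix is the linearization trick~\cite{ht}, which was applied to product channels in~\cite{zwang}. Running the disorder as a Brownian motion to obtain a CLT for a free energy goes back to Comets and Neveu~\cite{cn}; see also~\cite{tindel}. Interpolating so that the error is quadratic in the deviation of an order parameter is Guerra's idea~\cite{guerra}, and the associated Hamilton--Jacobi viewpoint is developed in~\cite{mourrat}. Characteristic curves are an established tool for resolvents~\cite{vsw} and for products of two resolvents~\cite{ces}. The closest computation that we know is that of Cipolloni and Landon~\cite[Section 5.1]{cl}, who apply It\^o's formula along characteristics to the regularized log-determinant of an i.i.d. matrix. No result of these works is used in our proof.

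\subsection{Contributions}
The theorems below are those of~\cite{zs}. What we add is their proof, which has two ingredients.

1) We construct a linearization whose log-determinant $F$ satisfies two exact identities. The drift of $F$ is a quadratic form in its gradient with respect to four scalar parameters, and the rate of its quadratic variation is a linear form in its Hessian.

2) We differentiate the first identity once to obtain the mean, and twice to obtain the variance. Gronwall's inequality replaces the stability analysis of the fixed-point equations, and the variance appears as $-\log\det(\BI_4-\BK)$ for an explicit $4\times4$ matrix $\BK$. The noise level stays fixed throughout.

\subsection{Paper Outline and Notations}
Sections~\ref{sec_model} and~\ref{sec_res} state the model and the results. Section~\ref{sec_method} collects the tools and two lemmas of linear algebra, which are proved in the appendices. Section~\ref{sec_first} treats the mean and Section~\ref{sec_second} the fluctuations.

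\textit{Notations:} We write $(\cdot)^*$, $(\cdot)^T$, and $(\cdot)^H$ for the conjugate, transpose, and conjugate transpose, and $\jmath=\sqrt{-1}$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|\cdot\|_F$ is the Frobenius norm. Derivatives in a complex entry and in its conjugate are Wirtinger derivatives. The symbols $\partial_k$, $\nabla$, and $\nabla^2$ always refer to the parameter $\bx=(x_1,x_2,x_3,x_4)^T$. The quadratic variation of $m$ is $\langle m\rangle$. The letter $c$ denotes a positive constant that may change at each occurrence. It depends only on the noise level and on the bounds in \textbf{A.1}--\textbf{A.3} below.

\section{System Model and Problem Formulation}
\label{sec_model}
\subsection{Channel Model}
A link with $M$ transmit antennas, $L$ scatterers, and $N$ receive antennas has the channel matrix
\begin{equation}
\BH=\BR^{\frac12}\BX\BS^{\frac12}\BY\BT^{\frac12}.
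\end{equation}
Here $\BR$, $\BS$, $\BT$ are deterministic positive semidefinite matrices of sizes $N$, $L$, $M$. The matrices $\BX\in\mathbb{C}^{N\times L}$ and $\BY\in\mathbb{C}^{L\times M}$ are independent, with i.i.d. $\mathcal{CN}(0,\frac1L)$ and $\mathcal{CN}(0,\frac1M)$ entries, respectively. A non-Hermitian middle factor is also covered: write it as $\BS^{\frac12}\mathbf{U}$ with $\mathbf{U}$ unitary, and note that $\mathbf{U}\BY$ has the law of $\BY$.

\subsection{Problem Formulation}
Fix the noise variance $z=\sigma^2>0$ and absorb the input covariance into $\BT$. We study the law of the MI
\begin{equation}
C=\log\det\Big(\BI_N+\frac1z\BH\BH^H\Big).
\end{equation}

\subsection{Assumptions}
As in~\cite{zs}, the dimensions tend to infinity subject to three conditions.

\textbf{A.1.} The ratios $\frac ML$ and $\frac MN$ are bounded and bounded away from zero.

\textbf{A.2.} The norms $\|\BR\|$, $\|\BS\|$, $\|\BT\|$ are bounded.

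\textbf{A.3.} The traces $\frac1M\Tr\BR$, $\frac1M\Tr\BS$, $\frac1M\Tr\BT$ are bounded away from zero.

\section{Main Results}
\label{sec_res}
\subsection{Useful Notations}
Let $(\delta,\omega,\ob)$ be the positive solution of
\begin{equation}
\label{fund}
\delta=\frac1L\Tr\BR\BG_R,\qquad \omega=\frac1M\Tr\BS\BG_S,\qquad \ob=\frac1M\Tr\BT\BG_T,
\end{equation}
where
\begin{equation}
\BG_R=\Big(z\BI_N+\frac{M\omega\ob}{L\delta}\BR\Big)^{-1},\quad
\BG_S=\Big(\frac1\delta\BI_L+\ob\BS\Big)^{-1},\quad
\BG_T=(\BI_M+\omega\BT)^{-1}.
\end{equation}
This solution exists and is unique~\cite{hoydis}. Our proof uses only that the three numbers are positive and satisfy~\eqref{fund}. In the notation of~\cite{zs}, put
\begin{equation}
\begin{aligned}
\nu_R&=\tfrac1L\Tr\BR^2\BG_R^2,&\nu_S&=\tfrac1M\Tr\BS^2\BG_S^2,&\nu_T&=\tfrac1M\Tr\BT^2\BG_T^2,\\
\nu_{R,I}&=\tfrac1L\Tr\BR\BG_R^2,&\nu_{S,I}&=\tfrac1M\Tr\BS\BG_S^2,&\nu_{T,I}&=\tfrac1M\Tr\BT\BG_T^2,
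\end{aligned}
\end{equation}
and
\begin{equation}
\label{deltas}
\Delta_S=1-\nu_S\nu_T,\qquad
\Delta=1-\frac{M\omega\ob\nu_R}{L\delta^2}+\frac{M\nu_R\nu_{S,I}\nu_{T,I}}{L\delta^3\Delta_S}.
\end{equation}

\subsection{First-order Result}
\begin{theorem}
\label{thm_mean}
Under \textbf{A.1}--\textbf{A.3}, we have $|\E C-\overline C|\le\frac cN$, where
\begin{equation}
\overline C=\log\det\Big(\BI_N+\frac{M\omega\ob}{zL\delta}\BR\Big)+\log\det(\BI_L+\delta\ob\BS)+\log\det(\BI_M+\omega\BT)-2M\omega\ob.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec_first}.
\end{proof}

\subsection{Second-order Result}
\begin{theorem}
\label{thm_clt}
(CLT with rates) Under \textbf{A.1}--\textbf{A.3}, the numbers $\Delta$ and $\Delta_S$ are positive, and $V=-\log\Delta-\log\Delta_S$ satisfies $\frac1c\le V\le c$. Moreover,
\begin{equation}
\label{clt}
\frac{C-\overline C}{\sqrt V}\xrightarrow[N\to\infty]{\mathcal D}\mathcal N(0,1),\qquad |\Var(C)-V|\le\frac cN,
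\end{equation}
and, for every $u\in\mathbb R$,
\begin{equation}
\label{cf}
\Big|\E e^{\jmath u(C-\overline C)}-e^{-\frac{u^2V}{2}}\Big|\le\frac{c(|u|+u^2)}{N}.
\end{equation}
The bound~\eqref{cf} also holds with $\E C$ in place of $\overline C$.
\end{theorem}
\begin{proof}
See Section~\ref{sec_second}.
\end{proof}

\begin{remark}
(Comparison with existing results) These two statements contain Theorems 1 and 2 and Proposition 1 of~\cite{zs}. As in those results, the noise level is fixed. The discussion in~\cite{zs} also extracts from its proof a polynomial dependence of the error in the mean on $\frac1z$. We do not track the dependence on $z$.
\end{remark}

\section{Methodology and Preliminary Results}
\label{sec_method}
\subsection{Stochastic Tools}
\textit{1. It\^o's Formula.} Let $\BX(t)$ and $\BY(t)$, $0\le t\le1$, be independent matrix Brownian motions with independent complex entries, started at zero and normalized so that $\BX(1)=\BX$ and $\BY(1)=\BY$. For a smooth real function $f(\BX,\BY,\bx)$, define
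\begin{equation}
\begin{aligned}
\mathcal Af&=\frac1L\sum_{i,j}\frac{\partial^2f}{\partial X_{ij}\partial X_{ij}^*}+\frac1M\sum_{i,j}\frac{\partial^2f}{\partial Y_{ij}\partial Y_{ij}^*},\\
\Gamma(f)&=\frac2L\sum_{i,j}\Big|\frac{\partial f}{\partial X_{ij}}\Big|^2+\frac2M\sum_{i,j}\Big|\frac{\partial f}{\partial Y_{ij}}\Big|^2 .
\end{aligned}
\end{equation}
Given a fixed $\bxi\in[0,\infty)^4$, we abbreviate $f(t)=f(\BX(t),\BY(t),(1-t)\bxi)$ and $\mathcal L=\mathcal A-\bxi^T\nabla$. It\^o's formula~\cite[Chapter IV]{ry} reads
\begin{equation}
\label{ito}
f(t)=f(0)+\int_0^t(\mathcal Lf)(s)\,\dd s+m_f(t),\qquad \langle m_f\rangle(t)=\int_0^t\Gamma(f)(s)\,\dd s,
\end{equation}
where $m_f$ is a continuous local martingale with $m_f(0)=0$.

\textit{2. Burkholder--Davis--Gundy (BDG) Inequality}~\cite[Chapter IV]{ry}. A continuous local martingale $m$ with $m(0)=0$ satisfies
\begin{equation}
\label{bdg}
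\E\sup_{t\le1}m(t)^4\le c\,\E\big[\langle m\rangle(1)^2\big].
\end{equation}
If the right-hand side is finite, $m$ is a martingale.

\textit{3. Norm Bound.} An $n\times k$ matrix with i.i.d. real $\mathcal N(0,1)$ entries has norm larger than $\sqrt n+\sqrt k+s$ with probability at most $e^{-s^2/2}$~\cite[Theorem II.13]{ds}. Apply this to the real and imaginary parts of $\BX$ and $\BY$. By \textbf{A.1}, there is a constant $b_0$ such that $\Prob(\|\BX\|>b_0+s)\le2e^{-Ns^2/c}$ for all $s\ge0$, and the same holds for $\BY$. In particular, each moment of $\|\BX\|$ and $\|\BY\|$ is bounded. Define the stopping time
\begin{equation}
\tau=1\wedge\inf\{t:\max(\|\BX(t)\|,\|\BY(t)\|)\ge b_0+2\}.
\end{equation}
The process $(\|\BX(t)\|-b_0-1)_+$ is a submartingale, being a convex function of a martingale. The same is true for $\BY$, so Doob's maximal inequality gives
\begin{equation}
\label{tau}
\Prob(\tau<1)\le\E(\|\BX\|-b_0-1)_++\E(\|\BY\|-b_0-1)_+\le ce^{-N/c}.
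\end{equation}

\subsection{Preliminary Results}
Put $\BP=\BR^{\frac12}\BX\BS^{\frac12}$ and $\BQ=\BY\BT^{\frac12}$, so that $\BH=\BP\BQ$. For $\bx\in[0,\infty)^4$, define
\begin{equation}
\label{block}
\BB=\begin{bmatrix}
z\BI_N+x_1\BR&\BP&\bz&\bz\\
-\BP^H&x_2\BS&\BI_L&\bz\\
\bz&-\BI_L&x_3\BI_L&\BQ\\
\bz&\bz&-\BQ^H&\BI_M+x_4\BT
\end{bmatrix},\qquad
F(\BX,\BY,\bx)=\log\det\BB-N\log z .
\end{equation}
Each fading matrix joins two diagonal blocks, and the parameters in those blocks multiply its row and column covariances. This pairing is recorded by the $4\times4$ matrix
\begin{equation}
\BJ=\diag\left(\frac1L\begin{bmatrix}0&1\\1&0\end{bmatrix},\ \frac1M\begin{bmatrix}0&1\\1&0\end{bmatrix}\right),\qquad\|\BJ\|\le\frac cN .
\end{equation}

\begin{lemma}
\label{lem_lin}
(Linearization) For all $\BX$, $\BY$ and all $\bx\in[0,\infty)^4$, we have $\det\BB>0$, so that $F$ is real and smooth. In addition:

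(a) $F(\BX,\BY,\bz)=C$, and $F_0(\bx):=F(\bz,\bz,\bx)$ is given by
\begin{equation}
\label{F0}
F_0(\bx)=\log\det\Big(\BI_N+\frac{x_1}{z}\BR\Big)+\log\det(\BI_L+x_2x_3\BS)+\log\det(\BI_M+x_4\BT).
\end{equation}

(b) The following identities are exact:
\begin{equation}
\label{key}
\mathcal AF=\tfrac12(\nabla F)^T\BJ\,\nabla F,\qquad\Gamma(F)=\Tr(\BJ\nabla^2F).
\end{equation}

(c) Suppose that $\|\BX\|,\|\BY\|,\|\bx\|\le b$. Then the $\bx$-derivatives of $F$ of orders one to three are at most $c_bN$ in absolute value. Also, $\Gamma(f)\le c_b$ for each $f$ among $F$, $\partial_kF$, $\partial_k\partial_lF$. Here $c_b$ is a constant that may also depend on $b$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_lin}.
\end{proof}

From now on, the path in~\eqref{ito} starts from the point $\bxi$ below, at which we record the gradient and Hessian of $F_0$:
\begin{equation}
\bxi=\Big(\frac{M\omega\ob}{L\delta},\ \delta,\ \ob,\ \omega\Big)^T,\qquad\bp=\nabla F_0(\bxi),\qquad\BK=\BJ\nabla^2F_0(\bxi).
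\end{equation}
The next lemma expresses $\overline C$ and $V$ through these objects. The identity $\bxi=\BJ\bp$ in it is a restatement of~\eqref{fund}.

\begin{lemma}
\label{lem_det}
(Deterministic quantities) Under \textbf{A.1}--\textbf{A.3}:

(a) $\|\bxi\|\le c$, $\bxi=\BJ\bp$, and $\overline C=F_0(\bxi)-\frac12\bp^T\BJ\bp$.

(b) The numbers $\Delta$ and $\Delta_S$ are positive. The function $D(t)=\det(\BI_4-t\BK)$ is non-increasing on $[0,1]$, and $\frac1c\le D(1)=\Delta\Delta_S\le1-\frac1c$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app_det}.
\end{proof}

\section{First-order Approximation: Proof of Theorem~\ref{thm_mean}}
\label{sec_first}
By Lemma~\ref{lem_lin}(a), the process $F(t)$ runs from the deterministic value $F_0(\bxi)$ at $t=0$ to the MI at $t=1$. Since $\|\bxi\|\le c$, the bounds of Lemma~\ref{lem_lin}(c) hold along this path for $t\le\tau$, with a constant $b$.

\subsection{The Drift of $F$ and Its Derivatives}
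Let $\beps=\nabla F-\bp$. In the first identity of~\eqref{key}, use $\bxi=\BJ\bp$ and complete the square. This gives
\begin{equation}
\label{drift0}
\mathcal LF=\tfrac12\beps^T\BJ\beps-\tfrac12\bp^T\BJ\bp .
\end{equation}
This is an identity between functions of $(\BX,\BY,\bx)$, and $\mathcal L$ has constant coefficients. Differentiating it once and twice in $\bx$ yields
\begin{align}
\mathcal L\nabla F&=(\nabla^2F)\BJ\beps,\label{drift1}\\
\mathcal L\nabla^2F&=(\nabla^2F)\BJ(\nabla^2F)+\sum_{k=1}^4[\BJ\beps]_k\,\partial_k\nabla^2F.\label{drift2}
\end{align}
To control the martingale terms, put
\begin{equation}
m(t)=m_F(t\wedge\tau),\qquad Z=\sum_f\sup_{t\le\tau}|m_f(t)|,
\end{equation}
where $f$ runs over the twenty entries of $\nabla F$ and $\nabla^2F$. By Lemma~\ref{lem_lin}(c), all these stopped processes have quadratic variation at most $c$. Hence~\eqref{bdg} shows that $m$ is a martingale and
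\begin{equation}
\label{Z}
\E m(1)^4\le c,\qquad\E Z^4\le c.
\end{equation}

\subsection{The Gradient Stays Close to $\bp$}
We have $\beps(0)=\bz$, and $\|(\nabla^2F)\BJ\|\le c$ up to time $\tau$. Thus~\eqref{ito} and~\eqref{drift1} give $\|\beps(t)\|\le c\int_0^t\|\beps(s)\|\,\dd s+Z$ for $t\le\tau$. Gronwall's inequality, applied to each sample path, yields
\begin{equation}
\label{eps}
\|\beps(t)\|\le cZ,\qquad t\le\tau .
\end{equation}

\subsection{Back to the MI}
Let $r=C-\overline C-m(1)$. On the event $\{\tau=1\}$, we combine~\eqref{ito}, \eqref{drift0}, Lemma~\ref{lem_det}(a), and~\eqref{eps} to get
\begin{equation}
r=\frac12\int_0^1\beps(t)^T\BJ\beps(t)\,\dd t,\qquad|r|\le\frac{cZ^2}{N}.
\end{equation}
A crude bound suffices on the complementary event. Since $0\le C\le cN\|\BX\|^2\|\BY\|^2$ and $|\overline C|\le cN$, we have $\E r^4\le cN^4$. By~\eqref{tau}, \eqref{Z}, and the Cauchy--Schwarz inequality,
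\begin{equation}
\label{rep}
\E r^2\le\frac{c\,\E Z^4}{N^2}+\big(\E r^4\big)^{\frac12}\,\Prob(\tau<1)^{\frac12}\le\frac{c}{N^2}.
\end{equation}
As $\E m(1)=0$, we obtain $|\E C-\overline C|=|\E r|\le\frac cN$. This proves Theorem~\ref{thm_mean}.\hfill$\square$

\section{Second-order Analysis: Proof of Theorem~\ref{thm_clt}}
\label{sec_second}
The positivity of $\Delta$ and $\Delta_S$ and the bounds on $V=-\log D(1)$ are contained in Lemma~\ref{lem_det}(b). By~\eqref{rep}, the remaining claims reduce to the study of $m(1)$. Put $\BW=\BJ\nabla^2F$. The second identity of~\eqref{key} says that
\begin{equation}
\langle m\rangle(t)=\int_0^t\gamma(s)\,\dd s,\qquad\gamma(t)=\mathbf 1_{\{t\le\tau\}}\Tr\BW(t),
\end{equation}
and $\|\BW(t)\|\le c$ for $t\le\tau$ by Lemma~\ref{lem_lin}(c).

\subsection{Step 1, The Riccati Equation}
Note that $\BW(0)=\BK$, so $\|\BK\|\le c$. Apply~\eqref{ito} to $\nabla^2F$, insert~\eqref{drift2}, and multiply by $\BJ$ on the left. The martingale term then has norm at most $cZ/N$. By~\eqref{eps} and Lemma~\ref{lem_lin}(c), the term with third derivatives has norm at most $c\cdot\frac1N\cdot\frac ZN\cdot N$. Therefore
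\begin{equation}
\label{ric}
\Big\|\BW(t)-\BK-\int_0^t\BW(s)^2\,\dd s\Big\|\le\frac{cZ}{N},\qquad t\le\tau .
\end{equation}
The equation without error, $\BK(t)=\BK+\int_0^t\BK(s)^2\,\dd s$, is solved by
\begin{equation}
\BK(t)=\BK(\BI_4-t\BK)^{-1}.
\end{equation}
Since $D(t)\ge\frac1c$, Cramer's rule gives $\|\BK(t)\|\le c$ on $[0,1]$. Hence $\|\BW(s)^2-\BK(s)^2\|\le c\|\BW(s)-\BK(s)\|$ for $s\le\tau$. Subtracting the two equations and using Gronwall's inequality, we find
\begin{equation}
\label{WK}
\|\BW(t)-\BK(t)\|\le\frac{cZ}{N},\qquad t\le\tau .
\end{equation}
Let $v(t)=\Tr\BK(t)$. Jacobi's formula gives $v=-D'/D$, so Lemma~\ref{lem_det}(b) shows that $v\ge0$ and $\int_0^1v(t)\,\dd t=V$. Finally, \eqref{WK}, \eqref{Z}, and~\eqref{tau} give
\begin{equation}
\label{qv}
\int_0^1\E|\gamma(t)-v(t)|\,\dd t\le\frac{c\,\E Z}{N}+c\,\Prob(\tau<1)\le\frac cN .
\end{equation}

\subsection{Step 2, The Variance}
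By~\eqref{qv}, $\E m(1)^2=\int_0^1\E\gamma(t)\,\dd t$ is within $\frac cN$ of $V$. Since $C=\overline C+m(1)+r$, the bounds~\eqref{Z} and~\eqref{rep} give
\begin{equation}
|\Var(C)-\E m(1)^2|\le2\big(\E m(1)^2\,\E r^2\big)^{\frac12}+\E r^2\le\frac cN .
\end{equation}
Thus $|\Var(C)-V|\le\frac cN$.

\subsection{Step 3, The Characteristic Function and the CLT}
For $u\in\mathbb R$, consider
\begin{equation}
\Phi(t)=\exp\Big(\jmath u\,m(t)-\frac{u^2}{2}\int_t^1v(s)\,\dd s\Big).
\end{equation}
Then $|\Phi|\le1$, $\Phi(0)=e^{-u^2V/2}$, and $\Phi(1)=e^{\jmath um(1)}$. It\^o's formula gives $\dd\Phi=\jmath u\Phi\,\dd m+\frac{u^2}{2}\Phi\,(v-\gamma)\,\dd t$. The stochastic integral has mean zero because $\Phi$ and $\gamma$ are bounded. By~\eqref{qv},
\begin{equation}
\Big|\E e^{\jmath um(1)}-e^{-\frac{u^2V}{2}}\Big|\le\frac{cu^2}{N}.
\end{equation}
Replacing $m(1)$ by $C-\overline C=m(1)+r$, or by $C-\E C=m(1)+r-\E r$, changes the expectation by at most $2|u|\,\E|r|\le\frac{c|u|}{N}$. This proves~\eqref{cf} for both centerings.

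Since $V\ge\frac1c$, evaluating~\eqref{cf} at $u/\sqrt V$ shows that the characteristic function of $(C-\overline C)/\sqrt V$ tends to $e^{-u^2/2}$. L\'evy's continuity theorem gives the CLT in~\eqref{clt} and completes the proof of Theorem~\ref{thm_clt}.\hfill$\square$

\section{Conclusion}
The CLT of Zhang and Song and its three $\BO(\frac1N)$ rates follow from the two identities in~\eqref{key}. The fixed-point equations select the line along which the drift is almost constant, and that constant gives the mean. The normalized Hessian follows a Riccati equation along the same line, and the integral of its trace gives the variance. This also explains why the variance is the negative logarithm of a determinant, a form familiar from replica calculations~\cite{mss}.

\appendices
\section{Proof of Lemma~\ref{lem_lin}}
\label{app_lin}
\textit{Invertibility.} Let $\|\BX\|,\|\BY\|,\|\bx\|\le b$. The central $2L\times2L$ block of $\BB$ and its inverse are
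\begin{equation}
\label{central}
\boldsymbol\Lambda=\begin{bmatrix}x_2\BS&\BI_L\\-\BI_L&x_3\BI_L\end{bmatrix},\qquad
\boldsymbol\Lambda^{-1}=\begin{bmatrix}x_3\BI_L&-\BI_L\\\BI_L&x_2\BS\end{bmatrix}\big(\BI_2\otimes(\BI_L+x_2x_3\BS)^{-1}\big),
\end{equation}
so $\|\boldsymbol\Lambda^{-1}\|\le c_b$. Suppose that $\BB\bv=\bw$, and split $\bv$ into blocks $\bv_1,\dots,\bv_4$. Solving the two central block rows for $\bv_2$ and $\bv_3$ gives
\begin{equation}
\|\bv\|^2\le c_b\big(\|\bw\|^2+\|\bv_1\|^2+\|\bv_4\|^2\big).
\end{equation}
The off-diagonal blocks of $\BB$ form a skew-Hermitian matrix, and the diagonal blocks are positive semidefinite. Hence
\begin{equation}
z\|\bv_1\|^2+\|\bv_4\|^2\le\mathrm{Re}\,\bv^H\BB\bv\le\|\bv\|\|\bw\|.
\end{equation}
The last two displays imply $\|\bv\|\le c_b\|\bw\|$. Thus $\BG=\BB^{-1}$ exists and $\|\BG\|\le c_b$.

With $\boldsymbol\Sigma=\diag(\BI_N,-\BI_L,\BI_L,-\BI_M)$, we have $\BB^H=\boldsymbol\Sigma\BB\boldsymbol\Sigma$, so $\det\BB$ is real. It does not vanish on the connected set of all $(\BX,\BY,\bx)$, and it equals $z^N$ at the origin. It is therefore positive.

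\textit{Part (a).} When $\BX=\bz$ and $\BY=\bz$, the matrix $\BB$ is block diagonal with central block $\boldsymbol\Lambda$. Since $\det\boldsymbol\Lambda=\det(\BI_L+x_2x_3\BS)$, we get~\eqref{F0}. When $\bx=\bz$, eliminate the last block $\BI_M$ by a Schur complement. The central block becomes
\begin{equation}
\begin{bmatrix}\bz&\BI_L\\-\BI_L&\BQ\BQ^H\end{bmatrix},\quad\text{with determinant $1$ and inverse}\quad
\begin{bmatrix}\BQ\BQ^H&-\BI_L\\\BI_L&\bz\end{bmatrix}.
\end{equation}
Eliminating this block leaves $z\BI_N+\BP\BQ\BQ^H\BP^H=z\BI_N+\BH\BH^H$. So $F(\BX,\BY,\bz)=C$.

\textit{Part (b).} The matrix $\BB$ is affine in all its variables, and any first derivative $\partial$ satisfies $\partial F=\Tr\BG\,\partial\BB$ and $\partial\BG=-\BG(\partial\BB)\BG$. With $\BE_k=\partial_k\BB$, this gives
\begin{equation}
\label{xder}
\partial_kF=\Tr\BG\BE_k,\qquad\partial_k\partial_lF=-\Tr\BG\BE_k\BG\BE_l .
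\end{equation}
Let $\ba_i$ be the $i$-th column of $\BR^{\frac12}$ placed in the first block, and let $\bb_j$ be the $j$-th column of $\BS^{\frac12}$ placed in the second block, with zeros elsewhere. Then
\begin{equation}
\frac{\partial\BB}{\partial X_{ij}}=\ba_i\bb_j^H,\qquad\frac{\partial\BB}{\partial X_{ij}^*}=-\bb_j\ba_i^H,\qquad\sum_i\ba_i\ba_i^H=\BE_1,\qquad\sum_j\bb_j\bb_j^H=\BE_2 .
\end{equation}
Since $F$ is real, $\partial F/\partial X_{ij}^*$ is the conjugate of $\partial F/\partial X_{ij}$. Consequently,
\begin{align}
\sum_{i,j}\frac{\partial^2F}{\partial X_{ij}\partial X_{ij}^*}&=\sum_{i,j}(\ba_i^H\BG\ba_i)(\bb_j^H\BG\bb_j)=(\partial_1F)(\partial_2F),\\
\sum_{i,j}\Big|\frac{\partial F}{\partial X_{ij}}\Big|^2&=-\sum_{i,j}(\bb_j^H\BG\ba_i)(\ba_i^H\BG\bb_j)=\partial_1\partial_2F.
\end{align}
For $\BY$, take the columns of $\BI_L$ in the third block and those of $\BT^{\frac12}$ in the fourth. The same two sums become $(\partial_3F)(\partial_4F)$ and $\partial_3\partial_4F$. Adding these with the weights in $\mathcal A$ and $\Gamma$ gives~\eqref{key}.

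\textit{Part (c).} By~\eqref{xder} and one more differentiation, each $\bx$-derivative of order one to three is a signed sum of at most two traces of products of $\BG$ and the $\BE_k$. These matrices have norm at most $c_b$ and size $N+2L+M\le cN$, which gives the first bound.

For $f$ among $F$, $\partial_kF$, $\partial_k\partial_lF$, the same rules give $\partial f/\partial X_{ij}=\bb_j^H\BA\ba_i$, where $\BA$ is, respectively,
\begin{equation}
\BG,\qquad-\BG\BE_k\BG,\qquad\BG\BE_k\BG\BE_l\BG+\BG\BE_l\BG\BE_k\BG .
\end{equation}
Hence $\sum_{i,j}|\partial f/\partial X_{ij}|^2\le\|\BR\|\|\BS\|\|\BA\|_F^2\le c_bN$. The sum for $\BY$ is bounded in the same way, and so $\Gamma(f)\le c_b$.\hfill$\square$

\section{Proof of Lemma~\ref{lem_det}}
\label{app_det}
\textit{Part (a).} Equations~\eqref{fund} give $\delta\le\frac{\Tr\BR}{Lz}$, $\frac\omega\delta\le\frac{\Tr\BS}{M}$, and $\ob\le\frac{\Tr\BT}{M}$, so $\|\bxi\|\le c$. Differentiating~\eqref{F0} and using~\eqref{fund}, we find
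\begin{equation}
\bp=\Big(L\delta,\ \frac{M\omega\ob}{\delta},\ M\omega,\ M\ob\Big)^T .
\end{equation}
Thus $\BJ\bp=\bxi$ and $\frac12\bp^T\BJ\bp=2M\omega\ob$, which gives the formula for $\overline C$.

\textit{Part (b).} A second differentiation of~\eqref{F0} gives
\begin{equation}
\BK=\begin{bmatrix}
0&-\frac{M\ob^2\nu_S}{L\delta^2}&\frac{M\nu_{S,I}}{L\delta^2}&0\\
-\nu_R&0&0&0\\
0&0&0&-\nu_T\\
0&\frac{\nu_{S,I}}{\delta^2}&-\nu_S&0
\end{bmatrix}.
\end{equation}
Expanding the determinant,
\begin{equation}
\label{Dt}
D(t)=(1-\alpha t^2)(1-\nu_S\nu_Tt^2)-\beta t^4,\qquad
\alpha=\frac{M\ob^2\nu_R\nu_S}{L\delta^2},\quad\beta=\frac{M\nu_R\nu_T\nu_{S,I}^2}{L\delta^4}.
\end{equation}
Writing $\BG_R=\BG_R^2\BG_R^{-1}$ in~\eqref{fund}, and likewise for $\BG_S$ and $\BG_T$, we obtain
\begin{equation}
\label{three}
\delta=z\nu_{R,I}+\xi_1\nu_R,\qquad\omega=\frac{\nu_{S,I}}{\delta}+\ob\nu_S,\qquad\ob=\nu_{T,I}+\omega\nu_T .
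\end{equation}
The last two identities give
\begin{equation}
\label{nuTI}
\nu_{T,I}=\ob\Delta_S-\frac{\nu_T\nu_{S,I}}{\delta}.
\end{equation}
From~\eqref{nuTI}, and then from~\eqref{deltas} and the first identity in~\eqref{three},
\begin{equation}
\Delta_S\ge\frac{\nu_{T,I}}{\ob}\ge\frac1{1+\omega\|\BT\|}\ge\frac1c,\qquad
\Delta\ge1-\frac{\xi_1\nu_R}{\delta}=\frac{z\nu_{R,I}}{\delta}\ge\frac{z}{z+\xi_1\|\BR\|}\ge\frac1c .
\end{equation}
Now substitute~\eqref{nuTI} into~\eqref{deltas} and use $\omega-\nu_{S,I}/\delta=\ob\nu_S$. The result is
\begin{equation}
\Delta=1-\alpha-\frac{\beta}{\Delta_S},\qquad\text{so that}\qquad D(1)=\Delta\Delta_S\ge\frac1c .
\end{equation}
In particular, $\alpha<1$ and $\nu_S\nu_T<1$. Both factors in~\eqref{Dt} are then positive and non-increasing on $[0,1]$. As $\beta\ge0$, the function $D$ is non-increasing there.

For the upper bound, the inequality $\Delta\le1$ gives $D(1)\le1-\nu_S\nu_T$. By Cauchy--Schwarz, $\nu_S\ge\frac ML\omega^2$ and $\nu_T\ge\ob^2$. Finally, \textbf{A.3} and $\|\bxi\|\le c$ show that
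\begin{equation}
\delta\ge\frac{\Tr\BR}{L(z+\xi_1\|\BR\|)}\ge\frac1c,\qquad
\omega\ge\frac{\delta\Tr\BS}{M(1+\delta\ob\|\BS\|)}\ge\frac1c,\qquad
\ob\ge\frac{\Tr\BT}{M(1+\omega\|\BT\|)}\ge\frac1c .
\end{equation}
Hence $D(1)\le1-\frac1c$.\hfill$\square$

\end{document}
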